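\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\V{{\mathcal V}}
\newcommand\W{{\mathcal W}}
\newcommand\h{{\mathfrak h}}
\newcommand\mm{{\mathfrak m}}
\newcommand\nn{{\mathfrak n}}
\newcommand\pd{\partial}
\newcommand\eps{\epsilon}
\newcommand\ov[1]{\overline{#1}}
\newcommand\Wz{W(m,n)\ltimes\A d_0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Harish-Chandra $W(m,n)$-modules: a short proof]
{A short proof of the classification of simple strong Harish-Chandra $W(m,n)$-modules}
\author{Claude}
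\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig, Futorny, Iohara and Kashuba, and independently Xue and L\"u, proved that a simple strong Harish-Chandra module over the Lie superalgebra of vector fields on a supertorus is a quotient of a tensor module or has highest weight type. We give a self-contained proof which assumes no earlier classification, not even the one for the Witt algebra. In the cuspidal case we find a vector field supported at a single point which acts with finite rank, and then apply Frobenius reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the Grassmann algebra on $\xi_1,\ldots,\xi_n$, let $\A=\C[t_1^{\pm1},\ldots,t_m^{\pm1}]\otimes\Lambda$, and let $W(m,n)$ be the Lie superalgebra of derivations of $\A$. The derivations $d_i=t_i\,\pd/\pd t_i$ and $\pd_\alpha=\pd/\pd\xi_\alpha$ form its basis over $\A$. We also denote them, in this order, by $D_1,\ldots,D_{m+n}$. A \emph{strong Harish-Chandra module} is a direct sum of finite-dimensional joint eigenspaces of the $d_i$. It is \emph{strongly cuspidal} if the dimensions of these eigenspaces are bounded.

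The basic examples are the \emph{tensor modules} $T(V,\lambda)=\A\otimes V$, which go back to Shen \cite{Sh} and Larsson \cite{La}. Here $V$ is a finite-dimensional $gl(m,n)$-module, $\lambda\in\C^m$, and $fD_l$ acts as
\begin{equation}\label{tensor}
f(D_l+\lambda_l)\otimes 1+\sum_{k=1}^{m+n}(-1)^{\ov{D}_k(\ov f+1)}D_k(f)\otimes e_{kl},
\end{equation}
where a bar denotes parity and $\lambda_l=0$ for $l>m$.

Adding a variable $t_0$, we get $W(m+1,n)=\W^-\oplus\W^0\oplus\W^+$, decomposed by the sign of the degree in $t_0$, with $\W^0=\Wz$. Tensor modules for $\W^0$ have one more parameter $\lambda_0\in\C$, and $fd_0$ acts on them as $\lambda_0f\otimes1$. Given a simple quotient $T$ of such a module, put $\W^+T=0$ and induce to $W(m+1,n)$. The quotient of the induced module by its largest submodule having zero intersection with $T$ is denoted by $L(T)$.

Our aim is a new proof of the following theorem of Billig, Futorny, Iohara and Kashuba \cite{BFIK} and of Xue and L\"u \cite{XL}.

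\begin{theorem}\label{main}
Let $m,n\ge0$. A simple strong Harish-Chandra $W(m+1,n)$-module is isomorphic to one of the following:
\begin{itemize}
\item[(1)] a quotient of $T(V,\lambda)$, where $V$ is a simple finite-dimensional $gl(m+1,n)$-module and $\lambda\in\C^{m+1}$;
\item[(2)] a twist $L(T)^\theta$, where $\theta\in GL_{m+1}(\Z)$ and $T$ is a simple quotient of a tensor module for $\Wz$.
\end{itemize}
\end{theorem}

The case $m=n=0$ is due to Mathieu \cite{Ma}, and the case $n=0$ to Billig and Futorny \cite{BF}. Both \cite{BFIK} and \cite{XL} follow the scheme of \cite{BF}, in which a cuspidal module is covered by a module with a compatible action of $\A$, and such modules are then classified. A recent extension of this scheme is given in \cite{Y}. The finiteness of the cover comes from an identity for quadratic elements in the enveloping algebra of the Witt algebra, combined with Mathieu's theorem. Non-cuspidal modules are treated following Mazorchuk and Zhao \cite{MZ}, who rely on the classification for the higher rank Virasoro algebras \cite{LZ}.

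None of these results is used below. We need only the PBW theorem, the Jacobson density theorem, separation of convex sets and the simplicity of the Witt algebra. Our main step concerns a simple strongly cuspidal module $M$ and delta-function vector fields such as $\sum_{a\in\Z^m}t^ad_1$, which map $M$ to its completion. Since $M$ has a non-zero annihilator, there is at least one relation $\sum_j\delta_jv_j=0$ between such fields $\delta_j$ and vectors $v_j\in M$. The $\delta_j$ commute with all vector fields vanishing to high order at their support, and these fields spread the one relation over a subspace of finite codimension. So the $\delta_j$ have finite rank, and Frobenius reciprocity finishes the argument.

Several ideas are borrowed. The finite rank statement is a counterpart of the finiteness of the cover in \cite{BF}. Generalized highest weight vectors, the dimension count producing them and the use of convexity can be found in \cite{MZ} and the papers cited there. Lemma \ref{growth} is a uniform version of \cite[Corollary III.3]{MP}. Lemma \ref{isotropy} appears for $W(m,n)$ in \cite{XL}, and the description of tensor fields by (co)induction is classical, see \cite{Ru}. Standard polynomial identities have been applied to the ideals of the Virasoro and Witt enveloping algebras in \cite{PT} and \cite{St}.

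After fixing notation in Section 2, we separate the two types of modules by their supports in Section 3. Section 4 gives a criterion for a module to be a quotient of a tensor module, and Section 5 verifies it for strongly cuspidal modules. Theorem \ref{main} is deduced in Section 6.

\section{Notation and first properties}

In Sections 2--5, $\V$ stands for $W(m,n)$ or $\Wz$, and $\h$ for the span of those $d_i$ which lie in $\V$. Modules are $\Z_2$-graded, and weights are taken with respect to $\h$. Thus $\V=\bigoplus_{a\in\Z^m}\V_a$ with $\V_a=t^a\V_0$, where $\Z^m\subset\h^*$ via $a(d_i)=a_i$ for $i\ge1$ and $a(d_0)=0$. We write $\eps_1,\ldots,\eps_m$ for the standard basis of $\Z^m$ and set $\|a\|=\max_i|a_i|$. The set of weights $\supp M$ of a simple weight module $M$ lies in one coset of $\Z^m$.

A matrix $\theta\in GL_m(\Z)$ acts on $\A$ by $t^a\mapsto t^{\theta a}$, and hence on $W(m,n)$, preserving $\h$ and sending $\V_a$ to $\V_{\theta a}$. The twist $M^\theta$ is the space $M$ on which $x$ acts as $\theta(x)$.

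To a strong Harish-Chandra module $M=\bigoplus M_\mu$ we attach its restricted dual $M^\vee=\bigoplus M_\mu^*$ and its completion $\ov M=\prod M_\mu$. Both are $\V$-modules, and $\ov M$ has the same annihilator as $M$. We have $\dim(M^\vee)_{-\mu}=\dim M_\mu$ and $M^{\vee\vee}\cong M$, and $M^\vee$ is simple if $M$ is.

\begin{lemma}\label{bracket}
If $a\ne b$, then $[\V_a,\V_b]=\V_{a+b}$.
\end{lemma}

\begin{proof}
By symmetry, let $b\ne0$. For $h\in\h$ and $f\in\Lambda$ we have
\[
[t^ah,t^bfh]=(b-a)(h)\,t^{a+b}fh,\qquad [t^ah,t^bf\pd_\alpha]=b(h)\,t^{a+b}f\pd_\alpha,
\]
and the elements $h$ with $(b-a)(h)\ne0$ span $\h$.
\end{proof}

\begin{lemma}\label{simple}
Let $M$ be a simple strong Harish-Chandra $\V$-module.

(a) If $v_1,\ldots,v_q\in M$ are linearly independent, then the vector $(v_1,\ldots,v_q)$ generates the direct sum $M^q$.

(b) If $m\ge1$ and $M$ is non-trivial, then $d_1M\neq0$. In particular, $M$ has a non-zero weight.
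\end{lemma}

\begin{proof}
(a) The element $\sum_\alpha\xi_\alpha\pd_\alpha$ defines a $\Z$-grading of $\V$ compatible with parity. It has an even or odd eigenvector in some weight space, and this vector generates $M$. Hence it is diagonalizable on $M$, and each eigenspace is purely even or purely odd. It follows that $M$ is simple also as an ungraded $U(\V)$-module. An endomorphism of this module has an eigenvector in a weight space, so it is a scalar. Now apply the density theorem.

(b) If $d_1M=0$, then $\V_aM=0$ whenever $a_1\ne0$. These subspaces generate $\V$ by Lemma \ref{bracket}.
\end{proof}

\section{Supports of simple modules}

Let $m\ge1$. In this section we establish the following alternative.

\begin{theorem}\label{support}
Let $M$ be a non-trivial simple strong Harish-Chandra $\V$-module.

(1) If $M$ is strongly cuspidal, then $M=\V F$ for some finite-dimensional subspace $F$.

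(2) Otherwise there exist $\lambda\in\supp M$ and a surjective homomorphism $\ell:\Z^m\to\Z$ such that $\ell(\mu-\lambda)\le0$ for all $\mu\in\supp M$, and the weights with $\ell(\mu-\lambda)=0$ have bounded multiplicities.
\end{theorem}

We first show that highest weight vectors produce large weight spaces.

\begin{lemma}\label{growth}
Let $v\ne0$ be a vector of weight $\mu\ne0$ in a weight $\V$-module $M$. Suppose that $a\ne0$ and $\V_{ka}v=0$ for all $k\ge1$. Then $\dim M_{\mu-(2s+1)a}\ge s-4$ for all $s\ge1$.
\end{lemma}

\begin{proof}
Choose $h\in\h$ with $a(h)=1$ and $\gamma=\mu(h)\ne0$. The elements $e_k=t^{ka}h$ satisfy $[e_j,e_k]=(k-j)e_{j+k}$, so $e_ke_{-k}v=-2k\gamma v$ for $k>0$. For $1\le i,j\le s$ put $p=2s+1-i$ and $q=2s+1-j$. Then
\[
e_je_{-i}e_{-p}v=-(i+j)e_{j-i}e_{-p}v-(p+j)e_{-i}e_{j-p}v,
\]
and applying $e_q$ we get
\begin{align*}
e_qe_je_{-i}e_{-p}v={}&(i+j)(p+q)\,e_{j-i}e_{i-j}v\\
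&+2\gamma\big(p(i+j)(j-i-q)-(i+q)(p^2-j^2)\big)v.
\end{align*}
Both terms are multiples of $v$, and we regard their coefficients as $s\times s$ matrices. The first matrix is invertible, because $e_{j-i}e_{i-j}v$ is $0$ for $j<i$ and $\gamma^2v$ for $j=i$. The second has rank at most $4$, because its entries are polynomials of degree at most $3$ in $j$. Their sum has rank at least $s-4$, so at least $s-4$ of the vectors $e_{-i}e_{-p}v$ are linearly independent.
\end{proof}

For the rest of the section, $M$ is as in Theorem \ref{support}. Put $Q=\{b\in\Z^m: \|b\|\le2\}$ and $M[\nu]=\bigoplus_{b\in Q}M_{\nu+b}$.

\begin{definition}
Let $P(M)$ be the set of all $a\in\Z^m$ such that for every $v\in M$ and every $b\in\Z^m$ we have $\V_{ka+b}v=0$ for $k\gg0$.
\end{definition}

\begin{lemma}\label{semigroup}
(a) The set $P(M)$ is closed under addition and does not contain $0$.

(b) If some $v\ne0$ satisfies $\V_{a+b}v=0$ for all $b\in Q$, then $a\in P(M)$.
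\end{lemma}

\begin{proof}
(a) Since $M$ is non-trivial, $0\notin P(M)$. Let $a,a'\in P(M)$. Clearly $2a\in P(M)$. If $a\ne a'$, then $\V_{k(a+a')+b}=[\V_{ka+b},\V_{ka'}]$ for $k\gg0$ by Lemma \ref{bracket}, so $a+a'\in P(M)$.

(b) We show by induction on $k\ge1$ that $\V_{ka+b}v=0$ for $\|b\|\le k+1$. The case $k=1$ is the hypothesis. If $\|b\|\le k+2$, then $b=b'+b''$ with $\|b'\|\le k+1$ and $b''\in Q$ in at least two ways. For one of them $ka+b'\ne a+b''$, and Lemma \ref{bracket} gives $\V_{(k+1)a+b}v=0$.

The vectors $w$ such that, for every $b$, $\V_{ka+b}w=0$ for $k\gg0$ form a submodule, since $\V_{ka+b}\V_cw\subset\V_c\V_{ka+b}w+\V_{ka+b+c}w$. This submodule contains $v$, so it equals $M$.
\end{proof}

For $\mu-\nu\in\Z^m$, part (b) has two consequences:
\begin{align}
\nu-\mu\notin P(M)\ &\Longrightarrow\ \dim M_\mu\le\dim\V_0\cdot\dim M[\nu],\label{bound}\\
\mu-\nu\notin P(M^\vee)\ &\Longrightarrow\ M_\mu=\sum_{b\in Q}\V_{\mu-\nu+b}M_{\nu-b}.\label{span}
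\end{align}
Indeed, in (\ref{bound}) the map $M_\mu\to\bigoplus_{b\in Q}\Hom(\V_{\nu-\mu+b},M_{\nu+b})$ is injective. In (\ref{span}), a functional on $M_\mu$ vanishing on the sum is a vector of $M^\vee$ killed by all $\V_{\mu-\nu+b}$, $b\in Q$, so it is zero.

\begin{proof}[Proof of Theorem \ref{support}]
Fix a non-zero weight $\kappa$ of $M$. If $P(M)$ is empty, then $M$ is strongly cuspidal by (\ref{bound}). If $a\in P(M)$, then Lemma \ref{growth}, applied to a large multiple of $a$, shows that the numbers $\dim M_{\kappa-ka}$, $k\ge1$, are unbounded. So $M$ is strongly cuspidal exactly when $P(M)$ is empty. In that case $M^\vee$ is strongly cuspidal too, $P(M^\vee)$ is empty, and (\ref{span}) gives $M=\V M[\kappa]$. This proves (1).

Now let $a\in P(M)$. The numbers $\dim(M^\vee)_{-\kappa+ka}$ are unbounded, so (\ref{bound}) for $M^\vee$ shows that $-ka\in P(M^\vee)$ for some $k\ge1$. By Lemma \ref{semigroup}(a), no positive multiple of $a$ lies in $P(M^\vee)$. Hence, for any $\mu$, (\ref{span}) yields
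\[
M_{\mu+ka}=\sum_{b\in Q}\V_{ka+b}M_{\mu-b}=0\qquad\text{for }k\gg0.
\]
In particular, $M[\nu]=0$ for some $\nu\in\kappa+\Z^m$. By (\ref{bound}), $\nu-\mu\in P(M)$ for all $\mu\in\supp M$.

The convex hull of $P(M)$ does not contain $0$. Otherwise some convex combination with rational coefficients would vanish, contrary to Lemma \ref{semigroup}(a). So there is a non-zero real linear form $\ell$ on ${\mathbb R}^m$ which is non-negative on $P(M)$. Call $\ell(\nu-\mu)$ the \emph{depth} of $\mu\in\kappa+\Z^m$. All weights of $M$ have non-negative depth. Moreover, for each $C$ the weights $\mu$ of depth at most $C$ have bounded multiplicities: if $\nu'$ has depth greater than $C$, then $\ell(\nu'-\mu)<0$, and (\ref{bound}) applies with $\nu'$ in place of $\nu$.

Suppose that $\ell(\Z^m)$ is dense in ${\mathbb R}$, and let $s\ge1$. Infinitely many $c\in\Z^m$ satisfy $0<\ell(c)<1/(2s+1)$, and only finitely many satisfy $0\in\kappa+\Z c$. Choose $c$ with the first property but not the second. Since depths of weights are non-negative, there is a largest $k\ge0$ for which $\mu=\kappa+kc$ is a weight. By Lemma \ref{growth}, $\mu-(2s+1)c$ has multiplicity at least $s-4$, while its depth is at most $\ell(\nu-\kappa)+1$. For large $s$ this is impossible.

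Thus $\ell(\Z^m)$ is cyclic, and after a positive rescaling it equals $\Z$. Any weight $\lambda$ of minimal depth satisfies (2).
\end{proof}

\section{Tensor modules and the isotropy subalgebra}

In this section $m\ge0$. Denote $t_1-1,\ldots,t_m-1,\xi_1,\ldots,\xi_n$ by $y_1,\ldots,y_{m+n}$, and let $\mm$ be the maximal ideal of $\A$ which they generate. The subalgebra $\mm\V$ has an ideal $\nn=\mm^2W(m,n)+\mm d_0$, where the last summand is omitted for $\V=W(m,n)$. The map $y_kD_l\mapsto e_{kl}$ identifies $\mm\V/\nn$ with $gl(m,n)$.

\begin{lemma}\label{isotropy}
The ideal $\nn$ annihilates every simple finite-dimensional $\mm\V$-module $V$.
\end{lemma}

\begin{proof}
Let $y=t_i-1$ and $\pd=\pd/\pd t_i$. The element $y^k\pd$ is an eigenvector of $\ad(y\pd)$ with eigenvalue $k-1$, so it annihilates $V$ for $k\gg0$. Then for $z\in\mm\V$ so does
\[
[y^k\pd,yz]-[y^{k+1}\pd,z]=y^k\big(z+z(y)\pd\big).
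\]
This element is $2y^kz$ if $z\in\mm\pd$, and $y^kz$ if $z(y)=0$. Hence $(t_i-1)^k\mm\V$ annihilates $V$ for every $i$, and therefore so does $\mm^K\V$ for some $K$.

Modulo $\mm^K\V$, the ideal $\nn$ is spanned by eigenvectors of $\ad I$ with positive eigenvalues, where $I=\sum_ky_k\,\pd/\pd y_k$. Hence $\nn$ kills an eigenvector of $I$ in $V$ whose eigenvalue has maximal real part. The vectors killed by $\nn$ form a submodule, which must be $V$.
\end{proof}

\begin{proposition}\label{criterion}
Let $M$ be a simple strong Harish-Chandra $\V$-module. If $M^\vee$ has a proper $\mm\V$-submodule of finite codimension, then $M$ is a quotient of a tensor module attached to a simple finite-dimensional $gl(m,n)$-module.
\end{proposition}

\begin{proof}
The $\mm\V$-module $M^\vee$ has a simple finite-dimensional quotient $V$, which is a $gl(m,n)$-module by Lemma \ref{isotropy}. Take $\lambda\in\supp M^\vee$. By (\ref{tensor}), the evaluation map $T(V,\lambda)\to(\A/\mm)\otimes V=V$ is also a homomorphism of $\mm\V$-modules. Frobenius reciprocity gives homomorphisms of $\V$-modules
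\[
M^\vee\longrightarrow{\mathcal C}=\Hom_{U(\mm\V)}(U(\V),V)\longleftarrow T(V,\lambda).
\]
The first is injective because $M^\vee$ is simple. The second is injective as well. Indeed, applying the $\pd_\alpha$ to a weight vector, we find in any non-zero submodule of $T(V,\lambda)$ a vector $t^a\otimes v$ with $v\ne0$, and its evaluation is non-zero.

The subalgebra $\mm\V$ has a complement in $\V$ spanned by $\h$ and the $\pd_\alpha$. By the PBW theorem, a vector of a given weight in $\mathcal C$ is determined by its values on the $2^n$ monomials in the $\pd_\alpha$. So $\dim{\mathcal C}_\mu\le2^n\dim V=\dim T(V,\lambda)_\mu$ for $\mu\in\lambda+\Z^m$. The image of $T(V,\lambda)$ therefore contains these weight spaces, and $M^\vee$ embeds into $T(V,\lambda)$. Dually, $M$ is a quotient of $T(V,\lambda)^\vee$.

It remains to identify this dual. Let $\mathrm{Ber}$ be the one-dimensional $gl(m,n)$-module of parity $n \bmod 2$ given by the supertrace. Formula (\ref{tensor}) shows that $fD_l$ acts on $T(\mathrm{Ber},0)$ by $g\mapsto(-1)^{\ov D_l\ov f}D_l(fg)$. So the coefficient of $t^0\xi_1\cdots\xi_n$ is an invariant functional on $T(\mathrm{Ber},0)$. The module $V'=\Hom(V,\mathrm{Ber})$ is simple. By the Leibniz rule, the $\A$-bilinear extension
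\[
T(V',-\lambda)\otimes T(V,\lambda)\to T(\mathrm{Ber},0)
\]
of the pairing $V'\otimes V\to\mathrm{Ber}$ is a homomorphism of $\V$-modules. Composing it with the functional, we get an invariant pairing which is non-degenerate on opposite weight spaces. Thus $T(V,\lambda)^\vee\cong T(V',-\lambda)$.
\end{proof}

\section{Strongly cuspidal modules}

We now come to the main step.

\begin{theorem}\label{cuspidal}
A simple strongly cuspidal $\V$-module is a quotient of a tensor module attached to a simple finite-dimensional $gl(m,n)$-module.
\end{theorem}

These modules form a class closed under duality. By Proposition \ref{criterion}, it suffices to find in each such module $M$ a proper $\mm\V$-submodule of finite codimension. If $m=0$ or $M$ is trivial, then $\dim M<\infty$ and the zero submodule will do. So let $m\ge1$ and let $M$ be non-trivial. The Witt algebra $W(1)=\C[t_1^{\pm1}]d_1\subset\V$ is simple, so it acts faithfully on $M$ by Lemma \ref{simple}(b). Its enveloping algebra $U=U(W(1))$ does not:

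\begin{lemma}\label{annihilator}
Some non-zero element of $U$ annihilates $M$.
\end{lemma}

\begin{proof}
Choose $q$ with $q>(\dim M_\mu)^2$ for all $\mu$. The weight zero subalgebra $U_0\subset U$ preserves each $M_\mu$. For $u_1,\ldots,u_q\in U_0$ the element
\[
u=\sum_{\sigma\in S_q}\operatorname{sgn}(\sigma)\,u_{\sigma(1)}\cdots u_{\sigma(q)}
\]
annihilates $M_\mu$, since it is alternating in $q>\dim\End M_\mu$ arguments.

To make $u$ non-zero, consider the simple $W(1)$-module of highest weight $1$. Its weight spaces are finite-dimensional simple $U_0$-modules, and one of them has dimension greater than $q$ by Lemma \ref{growth}. By the density theorem we may choose $u_i$ acting on this space as the matrix unit $E_{i,i+1}$. Then $u$ acts on it as $E_{1,q+1}\ne0$.
\end{proof}

The completion $\ov\V=\prod_a\V_a$ consists of vector fields whose coefficients are formal series, infinite in all directions. It is a module over $\A$ and over $\V$. Every $\delta\in\ov\V$ defines an operator $M\to\ov M$, and for $x\in\V$ the operator defined by $[x,\delta]$ is the supercommutator of $x$ and $\delta$. Put
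\[
\Delta_K=\{\delta\in\ov\V:\ \mm^K\delta=0\},\qquad K\ge0.
\]
For example, $\Delta_0=0$ and $\sum_at^ad_1\in\Delta_{n+1}$. The space $\Delta_K$ is finite-dimensional, since the recurrences $(t_i-1)^K\delta=0$ determine $\delta$ from its components with $0\le a_i<K$ for all $i$.

If a series $\varphi$ is killed by $\mm^K$, then $D_k(\varphi)$ is killed by $\mm^{K+1}$, by the Leibniz rule. Hence the formula $[fD_k,\varphi D_l]=fD_k(\varphi)D_l\pm\varphi D_l(f)D_k$, which also holds with $d_0$ among the $D$'s, gives
\begin{equation}\label{local}
[\mm^j\V,\Delta_K]\subset\Delta_{K+1-j},\qquad 0\le j\le K+1.
\end{equation}
Let $X$ be the space of operators $M\to\ov M$ defined by the even elements of $\bigcup_K\Delta_K$. By (\ref{local}) it is a $W(1)$-module.

\begin{lemma}\label{relation}
The homomorphism of $W(1)$-modules $X\otimes M\to\ov M$, $\delta\otimes v\mapsto\delta v$, is not injective.
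\end{lemma}

\begin{proof}
The operator $[d_1,\sum_at^ad_1]=\sum_aa_1t^ad_1$ is non-zero, since its component $t_1d_1$ is. So the simple Lie algebra $W(1)$ acts faithfully on $X$.

By Lemma \ref{annihilator}, we can choose a non-zero $u\in U$ annihilating $M$ and having minimal PBW degree $k\ge1$. The PBW monomials $u_j$ of degree less than $k$ then act on $M$ by linearly independent operators. The coproduct of $u$ has the form
\[
1\otimes u+\sum_jz_j\otimes u_j,\qquad z_j\in U.
\]
If $\deg u_j=k-1$, then $z_j\in W(1)$. These $z_j$ are not all zero, because the corresponding part of the sum is the differential of the symbol of $u$ in $S^k(W(1))$. So some $z_j$ acts non-trivially on $X$, and $u$, which acts on $X\otimes M$ as $\sum_jz_j\otimes u_j$, does not annihilate $X\otimes M$. But $u$ annihilates $\ov M$.
\end{proof}

The next proposition turns one relation into many.

\begin{proposition}\label{codim}
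Let $N$ be a strong Harish-Chandra $\V$-module with $\supp N\subset\lambda+\Z^m$, such that $N=\V F$ for a finite-dimensional subspace $F$. Let $v$ be a generator of $N$, not necessarily a weight vector. Then $Z=U(\mm^K\V)v$ has finite codimension in $N$ for every $K\ge1$.
\end{proposition}

\begin{proof}
Enlarging $F$, we may assume that it has a basis of weight vectors. For each vector $w$ of this basis fix an expression
\[
w=\sum\beta\,x_1\cdots x_kv,
\]
a finite sum in which $\beta\in\C$, $k\ge0$, and the $x_i$ are weight vectors of $\V$. Let $B\subset\Z^m$ be the finite set of all differences
\[
\wt(x_1)+\cdots+\wt(x_k)+\mu-\wt(w)
\]
arising from these expressions and from the weights $\mu$ of the components of $v$. Fix an integer $R$ with $R>|b_1|+\cdots+|b_m|$ for all $b\in B$.

Let $c\in\Z^m$. Choose $e\in\{\pm\eps_1,\ldots,\pm\eps_m\}$ with scalar product $c\cdot e=\|c\|$, and put $g=(1-t^{-Re})^K\in\mm^K$. The space $N_{\lambda+c}$ is spanned by vectors $xw$, where $w$ is as above and $x\in\V$ has weight $\lambda+c-\wt(w)$. Consider
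\[
\sum\beta\,(gx)(gx_1)\cdots(gx_k)v\in Z.
\]
Expand each $g$ in powers of $t^{-Re}$. The constant terms together give $xw$. All other terms are sums of vectors of weights $\lambda+c+\tau$, where
\[
\tau=b-jRe,\qquad b\in B,\quad1\le j\le K(k+1).
\]
These $\tau$ satisfy $\tau\cdot\tau\le C$ with a constant $C$ independent of $c$. By the choice of $R$ they also satisfy $c\cdot\tau\le-\|c\|$. So for $\|c\|>C$ we have $(c+\tau)\cdot(c+\tau)<c\cdot c$, and therefore
\[
N_{\lambda+c}\subset Z+\sum_{c'\cdot c'<c\cdot c}N_{\lambda+c'}.
\]
Induction on $c\cdot c$ gives $N=Z+\sum_{\|c\|\le C}N_{\lambda+c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cuspidal}]
By Lemma \ref{relation} there is a relation $\sum_{j=1}^q\delta_jv_j=0$, where $v_1,\ldots,v_q\in M$ are linearly independent, the $\delta_j$ are even elements of some $\Delta_K$, and $\delta_1M\ne0$. By (\ref{local}), the map
\[
\Phi:M^q\to\ov M,\qquad(w_1,\ldots,w_q)\mapsto\sum_j\delta_jw_j,
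\]
commutes with $\mm^{K+1}\V$. Its kernel therefore contains $U(\mm^{K+1}\V)v$, where $v=(v_1,\ldots,v_q)$. By Theorem \ref{support}(1) and Lemma \ref{simple}(a), Proposition \ref{codim} applies to $M^q$ and $v$. Hence $\Phi$ has finite rank, and so does $\delta_1$.

Let $S$ be the space of all elements of $\Delta_K$ which act with finite rank. It is finite-dimensional and $\Z_2$-graded, and $[\mm\V,S]\subset S$ by (\ref{local}). So $\{w\in M:\ Sw=0\}$ is an $\mm\V$-submodule of finite codimension. It is proper because $\delta_1\in S$.
\end{proof}

\section{Modules of the highest weight type}

We can now prove Theorem \ref{main}. After renumbering the variables, the preceding sections apply to $W(m+1,n)$. Let $M$ be a simple strong Harish-Chandra module over this algebra. If $M$ is strongly cuspidal, then Theorem \ref{cuspidal} places it in case (1).

Otherwise take $\lambda$ and $\ell:\Z^{m+1}\to\Z$ from Theorem \ref{support}(2), and choose $\theta\in GL_{m+1}(\Z)$ with $\ell(\theta a)=a_0$ for all $a$. In the module $M^\theta$, the subspace
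\[
T=\bigoplus_{\ell(\mu-\lambda)=0}M_\mu
\]
is annihilated by $\W^+$ and is a strongly cuspidal $\W^0$-module. If $T'$ is a non-zero $\W^0$-submodule of $T$, then $M^\theta=U(\W^-)T'$ by the PBW theorem, which forces $T'=T$. So $T$ is simple, and by Theorem \ref{cuspidal} it is a quotient of a tensor module for $\Wz$.

The module induced from $T$ maps onto $M^\theta$. The kernel is a maximal submodule and has zero intersection with $T$. Hence $M^\theta\cong L(T)$, that is, $M\cong L(T)^{\theta^{-1}}$, which is case (2). \qed

\end{document}
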